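\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\wk}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\stat}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\title{Continuum limits at the Gaussian fixed point\\ in the local potential approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full nonlinear flow of the local potential is studied in any dimension $d>2$, with no condition on the growth of the potential at large field. For any number of fields, every nonzero solution that tends pointwise to the Gaussian fixed point in the ultraviolet is proved to leave it along a relevant polynomial interaction. The non-polynomial scaling fields of the linearised flow are therefore never realised. For one field the solutions are classified completely. They are in one-to-one correspondence with the polynomials of degree less than $2d/(d-2)$ that are bounded below or at most quadratic.
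\end{abstract}
\maketitle

The number of relevant directions at the Gaussian fixed point (GFP) of a scalar theory has been disputed since Halpern and Huang \cite{HH} found non-polynomial solutions of the linearised renormalization group equation. Bonanno \cite{Bon} analysed that equation in $d$ dimensions through its Green's function. He showed that its square-integrable relevant and marginal solutions are spanned by finitely many Hermite polynomials. He also exhibited infinitely many relevant solutions outside this space, and observed that no physical boundary condition excludes them.

Morris \cite{Mor96} and Bridle and Morris \cite{BM} objected that linearisation fails at large field. If a non-polynomial perturbation is imposed at some scale, its large field part is frozen in physical units and does not fall into the GFP in the ultraviolet. Morris \cite{Mor22} later showed that, without a growth condition, the linearised flow is not even determined by its initial data. These arguments do not identify the solutions of the nonlinear equation. They leave room for a solution that approaches a non-polynomial scaling field at each fixed field value but behaves differently at infinity, and Kopper \cite{Kop} has recently stressed that global existence lies beyond the linearised analysis. Rigorous work on related nonlinear flows has constructed particular solutions, such as fixed points \cite{Fel} and the hierarchical $\phi^4$ trajectory \cite{Wie}.

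Our purpose is to describe all solutions that emerge from the GFP. We remove both the linearisation and the square-integrability assumption from the first result of \cite{Bon}. We then show that its additional scaling fields are tangent to no solution of the nonlinear flow. For one field, which is the case treated in \cite{Bon}, we also decide which couplings occur and prove that they determine the solution.

We consider $N$ fields in $d>2$ dimensions and put $\delta=(d-2)/2$. The variable $t=\ln(k_0/k)$, with $k_0$ a reference scale, increases towards the infrared. In the local potential approximation (LPA) the dimensionless potential $u(x,t)$, $x\in\R^N$, obeys
\begin{equation}\label{flow}
u_t=d\,u-\delta\,x\cdot\nabla u+\tr F(D^2u),\qquad D^2u>-1 .
\end{equation}
The matrix inequality says that the regulated propagator is positive. With the loop constant scaled away, $F(w)=\ln(1+w)$ gives the Wegner--Houghton equation \cite{WH,Has}, and $F(w)=w/(1+w)$ gives the flow with Litim's cut-off \cite{Lit}. We assume only that $F$ is smooth on $(-1,\infty)$ and
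\begin{equation}\label{F}
F(0)=0,\quad F'(0)=1,\quad F'>0,\quad F''<0,\quad F(w)\le C\ln(2+w).
\end{equation}

A \emph{trajectory} is a smooth solution of (\ref{flow}) on some set $\R^N\times(-\infty,t_0]$ such that $u(x,t)\to0$ as $t\to-\infty$ for each fixed $x$. No symmetry, growth bound or rate of convergence is required. A trajectory is \emph{free} if it is at most quadratic in $x$. The free trajectories are
\begin{equation}\label{free}
\tfrac12e^{2t}x\cdot Mx+e^{(d-\delta)t}J\cdot x+c(t),\qquad c'=d\,c+\tr F(e^{2t}M),
\end{equation}
and here $c=O(e^{2t})$. Asymptotic statements in $t$ always refer to $t\to-\infty$, and ``early'' means sufficiently negative.

The linearisation of (\ref{flow}) is $u_t=Lu$, with $L=\Delta-\delta x\cdot\nabla+d$. Let $\xi$ be a centred Gaussian vector of covariance $\delta^{-1}I$, and set $\langle f,h\rangle=\E f(\xi)h(\xi)$ and $\|f\|^2=\langle f,f\rangle$. The operator $L$ is self-adjoint for this product. Its eigenvalues are
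\[
\lambda_n=d-n\delta,\qquad n=0,1,2,\dots
\]
Its eigenfunctions are the Wick polynomials $\wk p=e^{-\Delta/2\delta}p$, with $p$ homogeneous of degree $n$, and they satisfy $\E\,\wk p(y+\xi)=p(y)$. We write $\lambda$ for the smallest positive eigenvalue, and note that $\lambda_2=2$. In this normalisation the explicit non-polynomial solutions of \cite{Bon} are
\begin{equation}\label{bon}
e^{(d+(j+1)\delta)t}\,\partial_x^j\,e^{\delta x^2/2},\qquad j=0,1,2,\dots
\end{equation}

Renormalized perturbation theory is obtained by inserting in (\ref{flow}) a formal series $\sum_\mu e^{\mu t}P_\mu(x,t)$. Here $\mu$ runs over the nonempty finite sums of positive eigenvalues, and each $P_\mu$ is a polynomial. Taylor expansion of $F$ gives
\[
(\partial_t+\mu-L)P_\mu=S_\mu ,
\]
where $S_\mu$ is a polynomial in the Hessians of the $P_{\mu'}$ with $\mu'\le\mu-\lambda$. On polynomials in $t$, the operator $\partial_t+\mu-\lambda_n$ is invertible if $\mu\ne\lambda_n$. If $\mu=\lambda_n$ it is onto, and its kernel consists of the constants. Hence the formal solutions are labelled by the polynomials $g=\sum_ng_n$ of degree less than $d/\delta$, with $g_n$ homogeneous of degree $n$: we require the $n$-th spectral component of $P_{\lambda_n}(\cdot,0)$ to be $\wk{g_n}$.

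Let $u^g_K$ be the sum of the terms with $\mu\le K$. On any region $|x|\le C|t|$ it solves (\ref{flow}) with an error that is $O(e^{Kt})$, together with its derivatives. If $g\ne g'$, the two series first differ by the term $e^{\lambda_nt}\wk{(g-g')_n}$, where $n=\deg(g-g')$.

We can now state the results.

\stat{Theorem 1} {\it Let $d>2$ and $N\ge1$, and let $u$ be a trajectory.

(i) $|u(x,t)|\le C(1+|x|)^{2d/(d-2)}$ for all $x$ and all $t\le t_0$.

(ii) There is a unique polynomial $g$ of degree less than $2d/(d-2)$, called the label of $u$, such that $\|u-u^g_K\|=O(e^{Kt})$ for every $K$.

(iii) If $\deg g\le2$, then $u$ is free, and $u\equiv0$ if $g=0$. If $n=\deg g\ge3$, then $g_n\ge0$ on $\R^N$, so $n$ is even.

(iv) If $u\not\equiv0$ and $n=\deg g$, then $e^{-\lambda_nt}u\to\wk{g_n}$ locally uniformly.}

\medskip
By (iv), any pointwise limit of $u(\cdot,t_i)/\epsilon_i$, for any $t_i\to-\infty$ and any nonzero numbers $\epsilon_i$, is a multiple of $\wk{g_n}$. Thus no trajectory leaves the GFP along (\ref{bon}), along a Halpern--Huang direction, or along a marginal direction.

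\stat{Theorem 2} {\it Let $d>2$ and $N=1$. A polynomial of degree less than $2d/(d-2)$ is the label of a trajectory if and only if it is bounded below or has degree at most two. Two trajectories with the same label coincide wherever both are defined.}

\medskip
A shift of $t$ permutes the formal solutions and multiplies the top term of $g$ by a positive number. In studying given trajectories we may therefore take $t_0=0$. We write $B_R$ for the ball $|x|\le R$.

We first show that the nonlinear equation supplies its own boundary condition at infinity. For a base time $s$, put
\[
v(y,\tau)=e^{-d\tau}u(e^{\delta\tau}y,s+\tau).
\]
Then
\begin{equation}\label{v}
v_\tau=e^{-d\tau}\tr F(e^{2\tau}D^2v).
\end{equation}
The right side is nondecreasing in $D^2v$, so the comparison principle holds on bounded domains.

\stat{Lemma 1} {\it A trajectory satisfies $|u|+|\nabla u|\le C(1+|x|)^{d/\delta}$. Moreover, for every $\theta>0$ and all $s\le0$,}
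\begin{equation}\label{lower}
u(x,s)\ge-\left(\tfrac12e^{2s}+\theta\right)|x|^2-C_\theta .
\end{equation}

\emph{Proof.} The function $u+|x|^2/2$ is convex in $x$, so the convergence $u\to0$ is locally uniform. Hence $u$ is bounded on $B_2\times(-\infty,0]$, and convexity gives
\begin{equation}\label{semi}
u\ge-|x|^2/2-C(1+|x|).
\end{equation}

For $|y|<1$ let $b=(1-|y|^2)^{-1}$, so that $0<D^2b\le10b^3$. If $A$ is large, then
\[
CNe^{-d\tau}\ln(2+20Ae^{2\tau}b^3)\le Ae^{-\tau}b\qquad(\tau\ge0,\ b\ge1).
\]
By (\ref{F}), $A(2-e^{-\tau})b$ is then a supersolution of (\ref{v}). It is infinite on $|y|=1$, and for large $A$ it exceeds $v$ at $\tau=0$ for every $s$. Thus $v\le8A/3$ for $|y|\le1/2$. Given $(x,t)$ with $|x|\ge1/2$, take $e^{\delta\tau}=2|x|$ and $s=t-\tau$. This gives $u(x,t)\le C|x|^{d/\delta}$. The gradient bound follows by convexity.

Since $F(w)\le w$, we have $v_\tau\le e^{-2\delta\tau}\Delta v$. Polynomial growth now permits comparison with the heat kernel solution:
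\begin{equation}\label{heat}
e^{-d\tau}u(e^{\delta\tau}y,s+\tau)\le\E\,u(y+\sigma\xi,s),\qquad\sigma=\sqrt{1-e^{-2\delta\tau}} .
\end{equation}
So the Green's function formula of \cite{Bon} survives as an inequality. Taking $\tau=-s$ and using (\ref{semi}), we get
\begin{equation}\label{stab}
\E\,u(y+\sigma\xi,s)\ge-e^{2s}\left(\tfrac12|y|^2+C|y|+C\right),\qquad\sigma=\sqrt{1-e^{2\delta s}} .
\end{equation}
For $0<\theta<1/2$, put $y=(1-\theta)x$ and $z=\sigma\xi/\theta$. Convexity gives
\[
u(y+\sigma\xi,s)\le(1-\theta)u(x,s)+\theta u(z,s)+\tfrac12\theta(1-\theta)|x-z|^2 .
\]
The expectation of the right side is at most $(1-\theta)[u(x,s)+\theta|x|^2/2]+C_\theta$. Together with (\ref{stab}) this gives (\ref{lower}). \done

This proves Theorem 1(i). For $0\le\tau\le-s$, the function $v(\cdot,\tau)$ inherits both the growth bound and (\ref{lower}), with the same constants. The next lemma limits the influence of large fields on small ones. Let $T=\delta^{-1}\ln4$.

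\stat{Lemma 2} {\it Let $u,\bar u$ be trajectories for $t\le0$. There are $c>0$ and $t_*<0$ such that the following holds for all large $R$, all $\eta\ge0$ and all integers $j\ge1$.

(a) Suppose $\inf D^2\bar u>-1$. If $u-\bar u\le\eta$ on $B_R$ at time $s$, and $s+jT\le0$, then
\[
u-\bar u\le e^{djT}(\eta+e^{-cR^2})\quad\text{on $B_{2^jR}$ at time $s+jT$.}
\]

(b) If $\bar u$ is free and $s+jT\le t_*$, the same implication holds for $\bar u-u$. If in addition $u\ge\bar u$ on a sphere $|x|=R_0<R$ between the two times, it also holds with both balls intersected with $\{|x|\ge R_0\}$.

(c) If $\bar u$ is free and $u\ge\bar u$ on $\R^N$ at time $s$, then $u\ge\bar u$ for $s\le t\le0$.}

\medskip
\emph{Proof.} Let $0\le a<1$ and $A=F'(-a)$. For symmetric matrices $M\ge-a$ and $P\ge0$, monotonicity of eigenvalues gives
\[
\tr F(M+P)-\tr F(M)\le A\tr P .
\]
For a convex function $h$ of polynomial growth put $\beta(y,\tau)=\E\,h(y+\sqrt A\,\sigma\xi)$, with $\sigma$ as in (\ref{heat}). Then $\beta_\tau=Ae^{-2\delta\tau}\Delta\beta$. Also $\beta$ is convex, $\beta\ge h$, and $\beta$ inherits any constant upper bound on $D^2h$. It follows that $\bar v+\eta+\beta$ is a supersolution of (\ref{v}) if $D^2\bar u\ge-a$. Likewise $\bar v-\eta-\beta$ is a subsolution if $D^2\bar u-e^{2\tau}D^2\beta\ge-a$.

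For (a), take $h=(|y|-3R/4)_+^{1+d/\delta}$. By Lemma 1, $\beta\ge|v-\bar v|$ on $|y|=R$ when $R$ is large. Thus $v-\bar v\le\eta+\beta$ on $B_R$ for $0\le\tau\le-s$. On $B_{R/2}$ the Gaussian tail bound gives $\beta\le\frac12e^{-cR^2}$, uniformly in $\tau$. At $\tau=jT$ this ball corresponds to $|x|\le4^jR/2$, which contains $B_{2^jR}$.

For (b), take $h=\kappa(|y|-3R/4)_+^2$ with $\kappa=e^{-2T}/8$, and $a=1/2$. The subsolution condition holds for $\tau\le T$ at early times. By (\ref{free}) and (\ref{lower}) with a small $\theta$, we have $\bar v-v\le\kappa R^2/16\le\beta$ on $|y|=R$, provided $t_*$ is early and $R$ is large. Comparison gives
\[
\bar u-u\le e^{dT}(\eta+\tfrac12e^{-cR^2})\quad\text{on $B_{2R}$ at time $s+T$.}
\]
We iterate this $j$ times, using $e^{-dT}<1/2$ to sum the errors. For the exterior version we compare on $R_0e^{-\delta\tau}\le|y|\le R$ instead.

For (c), fix $t'\in(s,0)$, and choose $\theta$ so small that $a=e^{2(t'-s)}(e^{2s}+4\theta)<1$. The constant matrix $H=D^2\bar v+(e^{2s}+4\theta)I$ is positive, because $M>-1$ in (\ref{free}). Take $h=\frac12(|H^{1/2}y|-R)_+^2$. Then $D^2\beta\le H$, so $\bar v-\beta$ is a subsolution for $\tau\le t'-s$. It is bounded above by $-(\frac12e^{2s}+2\theta)|y|^2+C_R(1+|y|)$, so by (\ref{lower}) it lies below $v$ for large $|y|$. Hence $v\ge\bar v-\beta$ everywhere. Now let $R\to\infty$, and then $t'\to0$. \done

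To apply this lemma we convert bounds on $\|f\|$ into pointwise ones. There is $c=c(N,\delta)>0$ such that, if $|\nabla f|\le C(1+|x|)^m$ and $\epsilon$ is small in terms of $C$ and $m$, then
\begin{equation}\label{sup}
\|f\|\le\epsilon\quad\Longrightarrow\quad|f(x)|\le\epsilon^c\ \text{ for }|x|^2\le c\ln(1/\epsilon).
\end{equation}
Indeed, if the bound fails at $x$, then $|f|\ge\epsilon^c/2$ on a ball about $x$ of radius comparable to $\epsilon^c(1+|x|)^{-m}$. This forces $\|f\|^2\ge\epsilon^{c(N+2+\delta)}$, which is impossible for small $c$.

Suppose that $\|u-\bar u\|=O(e^{Kt})$ for every $K$. By (\ref{sup}) we may apply Lemma 2 with $s=t-jT$, $\eta=e^{cKs}$ and $R^2=cK|s|$, for $j$ large. If $K$ is large enough, the resulting error tends to zero as $j\to\infty$. Using (c) to go beyond $t_*$, we obtain
\begin{equation}\label{uniq}
u\le\bar u\ \text{ if }\inf D^2\bar u>-1,\qquad\qquad u=\bar u\ \text{ if $\bar u$ is free}.
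\end{equation}

We next justify linearisation on a region that grows in the ultraviolet.

\stat{Lemma 3} {\it There is $\alpha>0$ with the following property. If $t$ is early, $\epsilon$ is small and $\|u(s)\|\le\epsilon$ for all $s\le t$, then for every $j\ge0$}
\[
|D^ju(x,s)|\le C_j\epsilon^\alpha\qquad(|x|\le\epsilon^{-\alpha},\ s\le t).
\]

\emph{Proof.} Apply (\ref{sup}) and Lemma 2(a),(b) with $\bar u=0$. For some $c'>0$ and every $i\ge1$, we get $|u|\le e^{diT}\epsilon^{c'}$ on $B_{2^i}$ at all times $s\le t$. Taking the largest $i$ with $e^{diT}\le\epsilon^{-c'/2}$ settles the case $j=0$.

For derivatives we use Theorem 1.1 of Wang \cite{Wang}, the parabolic version of a theorem of Savin \cite{Sav}. Let $G(M,\tau)$ be nondecreasing in $M$, vanish at $M=0$, and be smooth and uniformly elliptic near $M=0$. For each small $m_0>0$ the theorem provides $\mu_0$ and $C_0$, depending only on $N$, $m_0$ and $G$ near $M=0$, with the following property. Any solution of $v_\tau=G(D^2v,\tau)$ with $|v|\le\mu_0$ on $B_1\times(0,1]$ has $C^2$ norm at most $m_0$, and $C^{2,1/2}$ norm at most $C_0$, on $B_{1/2}\times(3/4,1]$.

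We apply this to (\ref{v}) on translated unit cylinders. (On a compact cylinder $D^2u\ge-a$ for some $a\in[1/2,1)$, so $F(w)$ may be replaced by $F(\max(w,-a))$, which is defined everywhere.) Schauder estimates then bound all derivatives of $v$. Since $F(0)=0$, equation (\ref{v}) can be read as a homogeneous linear uniformly parabolic equation, with coefficient matrix $e^{-2\delta\tau}\int_0^1F'(\vartheta e^{2\tau}D^2v)\,d\vartheta$. Its coefficients have bounded derivatives, so interior estimates give $|D^jv|\le C_j\sup|v|$. Decreasing $\alpha$ completes the proof. \done

The same linear estimates show that on any fixed ball, at early times, every space-time derivative of $u$ at time $t$ is bounded by a constant times $\sup_{[t-1,t]}\|u\|$. Consequently, if rescalings $u(\cdot,t_i+\tau)/\epsilon_i$ converge in $\|\cdot\|$ uniformly for $-2\le\tau\le0$, they converge locally smoothly for $-1\le\tau\le0$.

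\stat{Lemma 4} {\it Every trajectory satisfies $\|u(t)\|=O(e^{ct})$ for some $c>0$.}

\medskip
The proof uses the mode dichotomy of Merle and Zaag \cite{MZ}, in a discrete form familiar from ancient geometric flows \cite{Bre}. The marginal mode is then excluded by a nonperturbative version of the Coleman--Gross argument \cite{CG} that stability is incompatible with asymptotic freedom. Here stability is a consequence of (\ref{stab}) and need not be assumed.

\emph{Proof.} Put $\epsilon(t)=\sup_{s\le t}\|u(s)\|$. It tends to zero by Lemma 1, and we may suppose that it never vanishes. Fix an early $t$ and write $\epsilon=\epsilon(t)$. Let $\chi$ be a standard cut-off, equal to $1$ for $|x|\le\epsilon^{-\alpha}/2$ and to $0$ for $|x|\ge\epsilon^{-\alpha}$. Because of the Gaussian weight, for $s\le t$ we have $\|u-\chi u\|=O(\epsilon^3)$ and, in the same norm,
\begin{equation}\label{cut}
(\partial_s-L)(\chi u)=-\chi Q+O(\epsilon^3),\qquad Q=\Delta u-\tr F(D^2u)\ge0 .
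\end{equation}
The Hermite expansion and H\"older's inequality give, for $j\ge2$,
\begin{equation}\label{interp}
\|D^2f\|\le C_j\|f\|^{1-2/j}\left(\|f\|+\|D^jf\|\right)^{2/j}.
\end{equation}
By Lemma 3 and (\ref{interp}) with $f=\chi u$ and $j$ large, $\|\chi Q\|\le C\epsilon^\alpha\|\chi D^2u\|=O(\epsilon^{1+\alpha/2})$. Hence
\begin{equation}\label{step}
\|u(t)-e^{\tau L}u(t-\tau)\|=o(\epsilon(t)),\qquad0\le\tau\le2 .
\end{equation}

Define $\epsilon_+,\epsilon_0,\epsilon_-$ as $\epsilon$ was defined, using the projections of $u$ on the positive, zero and negative spectrum. Let $\rho$ be the smallest modulus of a nonzero eigenvalue. From (\ref{step}) we get $\epsilon_-\le e^{-\rho}\epsilon_-+o(\epsilon)$, so $\epsilon_-=o(\epsilon)$. We also get
\[
\epsilon_+(t-1)\le e^{-\rho}\epsilon_+(t)+o(\epsilon(t)),\qquad\epsilon_0(t-1)=\epsilon_0(t)+o(\epsilon(t)).
\]
If $\epsilon_0\le\epsilon_+$ at all early times, the first inequality gives exponential decay.

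Otherwise $r=\epsilon_+/\epsilon_0<1$ at some arbitrarily early $t$. At such a time $r(t-1)\le e^{-\rho}r(t)+o(1)<1$. By induction $r(t-j)\to0$ and $\epsilon_0(t-j-1)/\epsilon_0(t-j)\to1$. Monotonicity extends this to all times, giving $\epsilon_+=o(\epsilon)$ and $e^{2t}=o(\epsilon)$. Thus $n=d/\delta$ is an integer, $n\ge3$, and
\[
u(t)=\wk{p_t}+o(\epsilon(t))
\]
with $p_t$ homogeneous of degree $n$. We show that this is impossible.

The functionals $f\mapsto\E f(y+\sigma\xi)$ are uniformly bounded in $\|\cdot\|$ for $|y|\le1$ and $1/2\le\sigma\le1$. So (\ref{stab}) gives $p_t\ge-o(\epsilon(t))$ on the unit sphere. If $n$ is odd, this means $\|u(t)\|=o(\epsilon(t))$, contrary to the definition of $\epsilon$.

If $n$ is even, put $\Theta=\wk{|x|^n}$ and $\Gamma(t)=\langle\Theta,u(t)\rangle$. By $O(N)$ invariance, $\langle\Theta,\wk p\rangle$ is a positive multiple of the spherical average of $p$, for $p$ homogeneous of degree $n$. Therefore $\Gamma(t)\ge c\|u(t)\|-o(\epsilon(t))$. Since $\Gamma\to0$, there are times $t_i\to-\infty$ with
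\begin{equation}\label{record}
\Gamma(t_i)=\sup_{s\le t_i}\Gamma(s)\ge\tfrac12c\,\epsilon_i,\qquad\epsilon_i=\epsilon(t_i).
\end{equation}
Along a subsequence $p_{t_i}/\epsilon_i\to p\ne0$. By (\ref{step}), $u(t_i-\tau)/\epsilon_i\to\wk p$ uniformly for $0\le\tau\le2$. Hence $Q/\epsilon_i^2\to\frac12|F''(0)|\,|D^2\wk p|^2$ locally uniformly for $0\le\tau\le1$.

We pair (\ref{cut}) with $\Theta$ and integrate over $[t_i-1,t_i]$. As $Q\ge0$, and $\Theta>0$ outside a compact set, Fatou's lemma yields
\[
\limsup_i\frac{\Gamma(t_i)-\Gamma(t_i-1)}{\epsilon_i^2}\le-\tfrac12|F''(0)|\,\big\langle\Theta,|D^2\wk p|^2\big\rangle .
\]
By Wick's theorem, with $n/2-2$ contractions, the $n$-th spectral component of $|D^2\wk p|^2$ is a positive multiple of $\wk{|D^{n/2}p|^2}$. The right side is therefore strictly negative, which contradicts (\ref{record}). \done

\emph{Proof of Theorem 1(ii)--(iv).} By Lemmas 3 and 4 there is $\gamma\in(0,\lambda/2]$ such that $u$ and all its spatial derivatives are $O(e^{\gamma t})$ on $|x|\le2|t|$. The same is true of every $u^g_K$.

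Suppose that $\|u-u_K^g\|=O(e^{\nu t})$ for some $g$, some $\nu>0$ and all $K\ge\nu$. Lemma 4 provides this for $g=0$. Take $K\ge\nu+\gamma$, and let $r$ be $u-u^g_K$ cut off smoothly between $|x|=|t|$ and $|x|=2|t|$. The cut-off errors have norm $O(e^{-ct^2})$. Thus, by (\ref{interp}),
\[
\|(\partial_t-L)r\|\le Ce^{\gamma t}\|D^2r\|+O(e^{Kt})=O(e^{(\nu+\gamma/2)t}).
\]
Choose $\nu'\in[\nu+\gamma/4,\nu+\gamma/2]$ outside the spectrum. Integrate the modes with $\lambda_n<\nu'$ from $-\infty$, and the others from a fixed time. This gives
\[
r=\sum_{\nu\le\lambda_n<\nu'}e^{\lambda_nt}\wk{h_n}+O(e^{\nu't}),
\]
with $h_n$ homogeneous of degree $n$. Replacing $g$ by $g+\sum h_n$ leaves $S_\mu$ unchanged for $\mu<\nu+\lambda$. It therefore changes $u^g_K$ by the displayed sum plus $O(e^{\nu't})$, and so improves $\nu$ to $\nu'$. We repeat this step indefinitely. Once $\nu>d$, the polynomial $g$ no longer changes. This proves (ii), with uniqueness because distinct labels give distinct series.

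If $g\ne0$ has degree $n$, the leading term of the series is $e^{\lambda_nt}\wk{g_n}$. By the remark after Lemma 3, $e^{-\lambda_nt}u\to\wk{g_n}$ locally, with all space-time derivatives. In (\ref{heat}), fix $t=s+\tau$, take $|y|=1$ and let $s\to-\infty$. We obtain
\[
u(x,t)\le e^{\lambda_nt}g_n(x)+o(|x|^n)\qquad(|x|\to\infty).
\]
For $n\ge3$ this is compatible with (\ref{semi}) only if $g_n\ge0$.

The free trajectory (\ref{free}) has label $\frac12x\cdot Mx+J\cdot x+g_0$, and any $g_0$ is reached by adding a multiple of $e^{dt}$ to $c(t)$. So if $\deg g\le2$, (\ref{uniq}) shows that $u$ equals a free trajectory wherever both are defined. The latter extends to $t=0$ because $D^2u>-1$. In particular $g=0$ implies $u\equiv0$. This proves (iii) and (iv). \done

We turn to Theorem 2. Theorem 1 and its proof give the necessity of the condition on the label, and settle the case $\deg g\le2$. From now on $N=1$, and $g$ has even degree $n\ge4$ and a positive leading coefficient. We fix a large $R_0$ such that $\wk{g_n}\ge1$ and $\wk{g_n''}\ge1$ for $|x|\ge R_0$.

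\emph{Proof of uniqueness.} By (\ref{uniq}), applied in both directions, it is enough to show that every trajectory with label $g$ has $\inf u_{xx}>-1$.

Let $q$ be a fixed free trajectory with $M=1$ and $J=0$. By Theorem 1(ii) and (\ref{sup}), for each $K$ we have $u=e^{\lambda_nt}(\wk{g_n}+o(1))$ uniformly on $x^2\le K|t|$. Since $\lambda_n<2$, it follows that $u\ge q$ on $R_0^2\le x^2\le K|t|$ at early times. Apply the exterior form of Lemma 2(b) with $\eta=0$, $s=t-jT$, $R^2=K|s|$ and $K$ large, and let $j\to\infty$. This gives $u\ge q$ for all $|x|\ge R_0$ and all $t$ up to some $t_1$. Lemma 2(c) then gives $u\ge q-Ce^{dt}$ for $t_1\le t\le0$.

Put $V(y,t)=e^{-dt}u(e^{\delta t}y,t)$ and $\ell(t)=R_0e^{-\delta t}$. If $R_0$ was chosen large in terms of $q$, these bounds imply
\begin{equation}\label{coer}
V\ge y^2/4-C\quad\text{on }\Omega=\{y\ge\ell(t),\ t\le0\}.
\end{equation}
Regard the boundary value $h=V(\ell(t),t)=e^{-dt}u(R_0,t)$ as a function of $\ell\ge R_0$. The smooth convergence of $e^{-\lambda_nt}u$ gives $\ell^2h''=(n(n-1)+o(1))h>0$ for large $\ell$. So $h$ is convex on some interval $[\ell_1,\infty)$.

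We claim that $V(\cdot,t)$ is convex for $y\ge\max(\ell(t),Y)$, where $Y$ is a large constant. We use Sturm's sign-counting argument (see \cite{Mat}). If the claim fails at time $t_2$, there are an affine function $A(y)$ and interior points $y_1<y_2<y_3$ of this range at which $Z=V-A$ has the signs $-,+,-$. By (\ref{coer}), $A(y_1)>y_1^2/4-C$. Since $y_1\ge Y$, for large $Y$ there are only two possibilities: either $A>h$ on $[R_0,\ell_1]$, or $A'>h'$ on that interval. In both cases $\{\ell\ge R_0:h(\ell)<A(\ell)\}$ is an interval.

The function $Z$ solves $Z_t=a(y,t)Z_{yy}$ with $a>0$, and $\{Z<0\}\cap\Omega$ is bounded by (\ref{coer}). By the maximum principle, each component of $\{Z<0\}$ in $\Omega\cap\{t\le t_2\}$ meets the curve $y=\ell(t)$. The part of this curve where $Z<0$ is connected, so there is only one component. Hence $(y_1,t_2)$ and $(y_3,t_2)$ are joined by a simple arc in $\Omega$ on which $Z<0$, and which apart from its ends lies in $t<t_2$. The maximum principle in the region between this arc and the line $t=t_2$ gives $Z(y_2,t_2)\le0$, a contradiction.

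The same argument applies to negative $y$. Thus $u_{xx}\ge0$ for $|x|\ge\max(R_0,Y)$ and $t\le0$. On the remaining bounded interval, $u_{xx}$ is continuous, exceeds $-1$, and tends to zero uniformly as $t\to-\infty$. Therefore $\inf u_{xx}>-1$. \done

\emph{Proof of existence.} We first construct $w=u_{xx}$, which must solve
\[
\mathcal P[w]\equiv w_t-2w+\delta xw_x-F'(w)w_{xx}-F''(w)w_x^2=0 .
\]
Let $C_F$ be a Lipschitz constant, for the maximum norm, of $(w,w_1,w_2)\mapsto F'(w)w_2+F''(w)w_1^2$ on $[-\frac12,\frac12]^3$. Set $K=C_F+2d+3$ and $m=2+3/\delta$, and take $R_0\ge m$. Define
\[
\varphi=u^g_{K+1},\qquad\omega=\varphi_{xx},\qquad\psi=e^{Kt}\cosh x,\qquad\Psi=e^{\lambda t/2}|x|^m .
\]

We work at early times $t\le t_1$. The set $S=\{\psi\le1/4\}$ lies in $|x|\le K|t|$. On $S$, the function $\omega$ and its derivatives are $O(e^{3\lambda t/4})$, and $\omega\ge e^{\lambda_nt}/2$ where $|x|\ge R_0$. Using $x\psi_x\ge0$ and $|\psi_x|\le\psi_{xx}=\psi$, we find
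\[
\pm\mathcal P[\omega\pm\psi]\ge(K-2-C_F)\psi-O(e^{(K+1)t})>0\quad\text{on }S .
\]
Also $\mathcal P[0]=0$. Since $F''<0$, and $F'\le1$ on $[0,\infty)$,
\[
\mathcal P[\Psi]\ge(\delta m-2-m^2/x^2)\Psi>0\quad\text{for }|x|\ge R_0 .
\]

We combine these barriers by setting
\[
(w_-,w_+)=\begin{cases}(\omega-\psi,\ \omega+\psi)&\text{for }|x|\le R_0,\\
(\max(\omega-\psi,0),\ \min(\omega+\psi,\Psi))&\text{in the rest of }S,\\
(0,\ \Psi)&\text{outside }S.\end{cases}
\]
Near $|x|=R_0$ we have $\psi\ll\omega\ll\Psi$, so the middle line agrees with the first. Near $\psi=1/4$ both $\omega$ and $\Psi$ are small, so it agrees with the third. Thus $w_-$ is locally a maximum of subsolutions and $w_+$ is locally a minimum of supersolutions. Moreover $-1/2\le w_-<w_+$.

The equation $\mathcal P[w]=0$ has principal part $(F'(w)w_x)_x$. On bounded $x$-intervals it is uniformly parabolic for values between the barriers. The standard theory of quasilinear equations in divergence form \cite{LSU} therefore gives solutions on $[-j,j]\times[-j,t_1]$ with smooth data between $w_-$ and $w_+$, and comparison keeps them between the barriers. Interior H\"older and Schauder estimates allow a subsequential limit as $j\to\infty$. This is a smooth solution on $\R\times(-\infty,t_1]$ with $w_-\le w\le w_+$. Locally $w-\omega=O(e^{Kt})$ and $w_{xx}$ is bounded, so $(w-\omega)_x=O(e^{Kt/2})$ by interpolation.

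Now set
\[
u=\varphi+a(t)+b(t)x+\int_0^x(x-y)(w-\omega)(y,t)\,dy .
\]
Then $u_{xx}=w$, so the error of $u$ in (\ref{flow}) is affine in $x$. Its value and slope at $x=0$ vanish if
\[
a'-d\,a=f_0,\qquad b'-(d-\delta)b=f_1,
\]
where $f_0$ and $f_1$ are determined by $w$ and $\varphi$ and are $O(e^{Kt/2})$. Since $K/2>d$, integration from $-\infty$ gives solutions $a,b=O(e^{Kt/2})$. Thus $u$ is a trajectory, and $u-\varphi=o(e^{dt})$ locally uniformly. By (\ref{sup}), the expansion of Theorem 1(ii) is also asymptotic locally uniformly. Series with distinct labels differ at order $e^{dt}$ or earlier, so the label of $u$ is $g$. \done

As an illustration, take one field in $d=3$. The labels have degree at most five, and degrees three and five are excluded. The interacting trajectories are therefore exactly those labelled by quartic polynomials with positive leading coefficient. For the Wegner--Houghton equation and $g=bx^4$ with $b>0$, the expansion begins
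\[
u=b\,e^t\wk{x^4}-72b^2e^{2t}\left(\wk{x^4}+8t\,\wk{x^2}-8\right)+\cdots,
\]
where the term linear in $t$ is the familiar logarithmic mass renormalization. In general, a trajectory with leading interaction $x^{2m}$, $m\ge2$, exists exactly when $d<2m/(m-1)$. For $d\ge4$ and any $N$, Theorem 1 leaves only free trajectories.

The results have definite limits. They concern the LPA and potentials defined for all real values of the field. They make no claim about solutions of the hierarchy of Taylor coefficients, such as those of \cite{Kop}. For $N\ge2$ and $\deg g\ge4$ we have proved the expansion and the sign condition, but not existence or uniqueness for a given label. We have not addressed continuation to $t=+\infty$. The restriction $d>2$ is used throughout, since at $d=2$ the field is not rescaled and the argument of Lemma 1 is lost.

We close with the dependence on the cut-off. For a cut-off that is monotone in $k$ and makes the loop integral finite, the LPA of the Legendre flow equation \cite{Wet,Mor94} can be rescaled so that
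\[
F(w)=\int\left[\frac1P-\frac1{P+w}\right]d\varrho ,
\]
with $\varrho$ a finite positive measure, $\inf P=1$ and $F'(0)=1$. Every such $F$ satisfies (\ref{F}). The coefficients of the expansion depend on $F$, but the set of labels in Theorem 2 does not.

\end{document}
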